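\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\vep{\varepsilon}
\def\rank{\operatorname{rank}}
\def\refp#1{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf Irreducible cousins of Barnes-Wall lattices\\[4pt] beyond the square root bound}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For odd $d\ge 3$, the Barnes-Wall lattice of rank $n=2^d$ is even and unimodular, has minimum norm $\sqrt{n/2}$, and admits an absolutely irreducible extraspecial group of isometries. We show that the same symmetry allows a minimum norm which is larger by a power of $n$. For every sufficiently large $d$, there is an even unimodular lattice of rank $n=2^d$ which is invariant under this group and has minimum norm at least $n^{7/12}$. Its isometry group may be taken to have order at least $n^{c\log n}$, for a constant $c>0$.
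\end{abstract}

\tableofcontents

\section{Introduction}

All lattices considered here are positive definite and rational. The norm of a vector $x$ is $(x,x)$, and $\mu(L)$ is the least norm of a nonzero vector of $L$.

There are two classical sources of even unimodular lattices with high minimum norm. The first is the mass formula. It gives the theorem of Conway and Thompson \cite{mh} that the minimum norm can grow linearly with the rank $n$, but it supplies no isometries other than $\pm1$. The second is finite group theory. One takes an absolutely irreducible rational representation, so that the form is determined up to a scalar, and searches among the invariant lattices. This approach and its variants were developed by Thompson \cite{th}, Gow \cite{gow}, Gross \cite{gross}, Scharlau and Tiep \cite{st} and others. Its prototype is the series of Barnes-Wall lattices \cite{bw}, with minimum norms $\sqrt{n/2}$ in the unimodular case.

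As far as we know, no infinite family of unimodular lattices with absolutely irreducible isometry groups has been shown to have minimum norm of larger order than $\sqrt n$. The close relatives of the Barnes-Wall lattices, such as Griess's first cousins \cite{mc} and the sandwiched lattices of Hu and Nebe \cite{hn}, stay at this order. Unimodularity matters in this comparison: the lattices of Craig \cite[Chapter 8]{cs} and Elkies \cite{el} have large groups and are asymptotically denser, but they are not unimodular.

In this article we pass the square root by a power of $n$. Let $R\cong 2^{1+2d}_+$ be the lower group of the Barnes-Wall lattice of rank $n=2^d$. It acts absolutely irreducibly. Our main result \refp{main} is that for all large $d$ there is an even unimodular lattice $L$ of rank $n$ with
$$R\le O(L)\qquad\text{and}\qquad \mu(L)\ge n^{7/12}.$$
Any exponent below $0.5839$ is allowed, and $O(L)$ may be taken to have order at least $n^{c\log n}$. In the other direction, adjoining one suitable element of order $n-1$ to $R$ forces the minimum norm back to $O(\sqrt n)$ \refp{singer}.

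The lattices, which we call {\it lower cousins}, are iterated neighbors in the sense of Kneser \cite{kn} of the Barnes-Wall lattice \refp{lc}. We adjoin the $R$-orbits of a few vectors with large denominators and discard the vectors which then have nonintegral inner products. Integrality imposes a large system of quadratic congruences on the new vectors, and we choose a random solution. The group enters through a Clifford algebra over $\FF_2$, which describes its action on the twists of the Barnes-Wall lattice. An element of low degree in this algebra has high rank, and this makes the solutions well distributed \refp{equi}. Every nonzero vector generates a quickly growing submodule, and this makes each short vector unlikely to survive \refp{cyclic}. A bound for the number of short vectors \refp{count} completes the proof.

The argument proves existence in large rank and does not exhibit a particular lattice. We do not reach linear minimum norm, and we do not know whether an absolutely irreducible group permits it.

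\subsection{Conventions and List of Notations}

Operators are written on the left. The background on Barnes-Wall lattices which we need is in the appendix; see \cite{bwy,nrs} for a full account. We use the standard estimates
$$\sum_{i\le \beta N}\binom Ni\le 2^{NH(\beta)}\quad(0<\beta\le\tfrac12),\qquad 2^{NH(k/N)}\le (N+1)\binom Nk,$$
where $H(\beta)=-\beta\log_2\beta-(1-\beta)\log_2(1-\beta)$.

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Notation & Summary & Reference\\
\hline\hline
$\cA$, $\cA_k$ & the $\ZZ$-span of $R$; its elements of weight $\ge k$ & \refp{lower}, \refp{weight}\\
$\alpha(k)$ & $\log_2|\cA:\cA_k|$ & \refp{weight}\\
$B$, $B[j]$ & the Barnes-Wall lattice and its twists & \refp{twists}\\
$\delta$ & $\lfloor d/2\rfloor$ & \refp{twists}\\
depth of $x$ & the largest $j$ such that $x\in B[j]$ & \refp{twists}\\
$\ell_d(\eta)$ & a bound for lattice points in a ball & \refp{ell}\\
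$L^*$, $O(L)$ & dual lattice, isometry group & \\
$LC(y)$ & the lower cousin defined by the tuple $y$ & \refp{lc}\\
$M^\circ$ & $\{x\in V\mid (x,M)\subseteq\ZZ\}$ & \\
$R$ & the lower group & \refp{lower}\\
$S$, $S^j$ & the spin module over $\FF_2$ and its halves & \refp{spin}\\
\hline
\end{tabular}
\end{center}

\section{The lower group on Barnes-Wall lattices}

\begin{nota}\label{twists}
For $d\ge0$, let $\Omega\cong\FF_2^d$ be the set of subsets of $\{1,\dots,d\}$, with symmetric difference as addition. Let $V=V_d$ be the rational vector space with basis $v_i$, $i\in\Omega$. Put $\delta:=\lfloor d/2\rfloor$. For $x=\sum x_iv_i$ and $y=\sum y_iv_i$, define
$$(x,y):=2^\delta\sum x_iy_i,\qquad |x|^2:=\sum x_i^2 .$$
For $A\in\Omega$, let $u_A:=\sum_{i\subseteq A}v_i$. These vectors form a basis of $\sum\ZZ v_i$. For $j\in\ZZ$, let $B[j]=B_d[j]$ be the lattice spanned by all
$$2^tu_A\quad\text{with } t\in\ZZ,\ A\in\Omega,\ 2t+|A|\ge j .$$
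Then $B[j+1]\le B[j]$ and $B[j+2]=2B[j]$. The lattice $B:=B[0]$ is the Barnes-Wall lattice and the $B[j]$ are its twists \refp{standard}. The {\it depth} of a nonzero $x\in\bigcup_jB[j]$ is the largest $j$ such that $x\in B[j]$.
\end{nota}

\begin{nota}\label{lower}
Assume $d\ge1$. For $1\le s\le d$, let $\tau_s$ send $v_i$ to $v_{i+\{s\}}$, and let $\vep_s$ negate the $v_i$ with $s\in i$ and fix the others. These isometries generate the {\it lower group} $R\cong2^{1+2d}_+$. Set
$$a_s:=1+\tau_s,\qquad b_s:=1+\vep_s .$$
A set used as a subscript on an operator denotes a product, as in $a_P=\prod_{s\in P}a_s$.

The elements of $R$ are the $\pm\tau_P\vep_Q$ for $P,Q\in\Omega$. The $\tau_P\vep_Q$ are the $d$-fold tensor products of the members of a basis of the $2\times2$ matrices, so they form a basis of $\mathrm{End}(V)$. In particular, $R$ is absolutely irreducible. Let $\cA$ be the $\ZZ$-span of $R$. This ring is closed under transposition and has the $\ZZ$-basis $a_Pb_Q$, $P,Q\in\Omega$.
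\end{nota}

\subsection{The action on layers}

The lower group acts trivially on each layer $B[j]/B[j+1]$, and the layers are half-spin modules for the orthogonal group; see \cite{bwy}. We need the maps which $\cA$ induces between different layers.

\begin{nota}\label{spin}
Let $S$ be the $\FF_2$-space with basis $e_A$, $A\in\Omega$, and let $S^j$ be the span of the $e_A$ with $|A|\equiv j\pmod 2$. Identify $B[j]/B[j+1]$ with $S^j$ by sending $2^{(j-|A|)/2}u_A$ to $e_A$. Define endomorphisms of $S$ by
$$\bar a_se_A=\begin{cases}e_{A\cup\{s\}}&s\notin A,\\0&s\in A,\end{cases}\qquad
\bar b_se_A=\begin{cases}e_{A\setminus\{s\}}&s\in A,\\0&s\notin A.\end{cases}$$
Operators with different subscripts commute, and
$$\bar a_s^2=\bar b_s^2=0,\qquad \bar a_s\bar b_s+\bar b_s\bar a_s=1 .$$
The monomials $\bar a_P\bar b_Q$ form a basis of $\mathrm{End}(S)$, again by taking tensor products. The {\it degree} of a nonzero endomorphism is the largest value of $|P|+|Q|$ among the monomials which occur in it. By the above relations, the degree of a nonzero product is at most the sum of the degrees of the factors.
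\end{nota}

\begin{lem}\label{action}
The operators $a_s$ and $b_s$ map $B[j]$ into $B[j+1]$ and induce $\bar a_s$ and $\bar b_s$ from $S^j$ to $S^{j+1}$. Multiplication by $2$ induces the identity from $S^j$ to $S^{j+2}=S^j$. In particular, every $B[j]$ is $R$-invariant.
\end{lem}
\begin{proof}
If $s\notin A$, then $a_su_A=u_{A\cup\{s\}}$ and $b_su_A=2u_A$. If $s\in A$, then $a_su_A=2u_A$ and $b_su_A=2u_{A\setminus\{s\}}$. Compare depths.
\end{proof}

\begin{lem}\label{rank}
Let $0\ne X\in\mathrm{End}(S)$ have degree at most $k$.

(i) $\rank X\ge 2^{d-k}$.

(ii) If $XS^j\ne0$, then $\dim XS^j\ge2^{d-k-2}$.
\end{lem}
\begin{proof}
(i) Commutation with $\bar b_s$ sends $\bar a_P\bar b_Q$ to $\bar a_{P\setminus\{s\}}\bar b_Q$ if $s\in P$ and to $0$ otherwise. Commutation with $\bar a_s$ has the same effect on $Q$. Choose a monomial $\bar a_P\bar b_Q$ of highest degree in $X$, and take successive commutators of $X$ with the $\bar b_s$, $s\in P$, and the $\bar a_s$, $s\in Q$. The chosen monomial becomes the identity and all the others vanish. Each of these at most $k$ steps at most doubles the rank. So $2^d\le 2^k\rank X$.

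(ii) The operator $\Pi:=\sum_s\bar a_s\bar b_s$ multiplies $e_A$ by $|A|$. Thus $\Pi$ and $1+\Pi$ are the projections to $S^1$ and $S^0$, and they have degree $2$. Apply (i) to $X\Pi$ or $X(1+\Pi)$.
\end{proof}

\begin{de}\label{weight}
Let $0\ne T=\sum c_{PQ}\,a_Pb_Q\in\cA$. The {\it weight} of $T$ is the minimum of $2\,\mathrm{ord}_2(c_{PQ})+|P|+|Q|$ over the nonzero coefficients. The {\it symbol} $\bar T$ is the sum of the $\bar a_P\bar b_Q$ for which this minimum is attained. Let $\cA_k$ be the additive group consisting of $0$ and the elements of weight at least $k$. Put
$$\alpha(k):=\log_2|\cA:\cA_k|=\sum_{0\le i<k}\Big\lceil\frac{k-i}2\Big\rceil\binom{2d}i .$$
\end{de}

\begin{rem}\label{symbol}
If $T$ has weight $w$, then $\bar T$ is nonzero and has degree at most $w$. By \refp{action}, $TB[j]\le B[j+w]$, and the induced map $S^j\to S^{j+w}$ is the restriction of $\bar T$.
\end{rem}

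\subsection{Applications to images and cyclic submodules}

\begin{prop}\label{image}
Let $T\in\cA$ and suppose that $TB[j]\not\le B[j+k]$. Then the image of $TB[j]$ in $B[j]/B[j+k]$ has order at least $2^{2^{d-k-1}}$.
\end{prop}
\begin{proof}
Let $w$ be the weight of $T$. By \refp{symbol}, $w\le k-1$.

If $\bar TS^j\ne0$, then \refp{rank}(ii) shows that $TB[j]$ has at least $2^{2^{d-w-2}}$ classes modulo $B[j+w+1]$. This lattice contains $B[j+k]$, and the result follows.

If $\bar TS^j=0$, then $TB[j]\le B[j+w+1]$, so that $w\le k-2$. Also $\bar TS^{j+1}\ne0$. Hence $TB[j+1]$ has at least $2^{2^{d-w-2}}$ classes modulo $B[j+w+2]$, which again contains $B[j+k]$.
\end{proof}

The next result is an analogue of Bernstein's inequality for modules over the Weyl algebra.

\begin{prop}\label{cyclic}
Let $x$ have depth $j$ and let $0\le k\le d$. The image of $\cA x$ in $B[j]/B[j+k+1]$ has order at least $2^{\binom dk}$.
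\end{prop}
\begin{proof}
Order the basis of $S$ by assigning to $e_C$ the value $\sum_{s\in C}2^s$. Let $\bar x\ne0$ be the image of $x$ in $S^j$, and let $e_A$ be its highest term. For a $k$-subset $D$ of $\{1,\dots,d\}$, define $T_D:=a_{D\setminus A}b_{D\cap A}$. This element has weight $k$. Its symbol sends each basis vector either to $0$ or to a basis vector, and in the latter case it changes the value by an amount which is independent of the basis vector. It sends $e_A$ to $e_{A+D}$. Therefore $e_{A+D}$ is the highest term of $\bar T_D\bar x$. These terms are distinct, so the $\binom dk$ vectors $T_Dx$ have linearly independent images in $B[j+k]/B[j+k+1]$.
\end{proof}

\section{Short vectors in Barnes-Wall lattices}

The goal of this section is \refp{count}, in which the binomial coefficient of \refp{cyclic} appears again. We split a vector into halves and treat first the half which is nearer to the center of the ball. Grigorescu and Peikert \cite{gp} used such a recursion for radii up to the minimum distance. Our radii are far larger. For comparable bounds on Reed-Muller codes, see \cite{klp}.

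\begin{de}\label{ell}
For $s\ge0$ and real $\eta\ge0$, let $\ell_s(\eta)$ be the maximum, over all $j\in\ZZ$ and $z\in\RR\otimes V_s$, of the number of $x\in B_s[j]$ with $|x-z|^2\le\eta2^j$. By \refp{minimum}, $\ell_s(\eta)\le1$ when $\eta<\frac14$.
\end{de}

\begin{lem}\label{step}
Let $s\ge1$, $\gamma\ge1$ and $C>0$. Suppose that $\ell_{s-1}(\eta)\le\exp(C\eta^\gamma)$ for all $\eta\ge0$. Then for all $\eta>0$,
$$\ell_s(\eta)\le2(1+C\eta^\gamma)\exp\big((1+2^{-\gamma})C\eta^\gamma\big).$$
\end{lem}
\begin{proof}
Write $x=(x',x'')$ and $z=(z',z'')$ as in \refp{halves}. If $|x-z|^2\le\eta2^j$, one of the halves contributes at most $\eta2^{j-1}$. At the cost of a factor $2$, we count only those $x$ with $|x''-z''|^2\le\eta2^{j-1}$.

List the vectors of $B_{s-1}[j-1]$ in this ball about $z''$ as $q_1,\dots,q_r$, in order of nondecreasing distance from $z''$. Write $|q_i-z''|^2=\theta_i\eta2^{j-1}$, where $0\le\theta_i\le1$. The hypothesis gives $i\le\exp(C\eta^\gamma\theta_i^\gamma)$. In particular, $r\le\exp(C\eta^\gamma)$.

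If $x''=q_i$, then $x'\in q_i+B_{s-1}[j]$ and $|x'-z'|^2\le(1-\theta_i/2)\eta2^j$. The function $\theta^\gamma+(1-\theta/2)^\gamma$ is convex on $[0,1]$, so it is at most $1+2^{-\gamma}$ there. The number of choices for $x'$ is therefore at most
$$\exp\big(C\eta^\gamma(1-\theta_i/2)^\gamma\big)\le\frac1i\exp\big((1+2^{-\gamma})C\eta^\gamma\big).$$
Finally, $\sum_{i\le r}1/i\le1+C\eta^\gamma$.
\end{proof}

\begin{thm}\label{count}
If $d\ge10$ and $k$ is an integer with $1\le k\le d/3$, then $\log_2\ell_d(2^k)\le d^6\binom dk$.
\end{thm}
\begin{proof}
Let $t:=k/(d-k)$, so that $1/d\le t\le1/2$, and define $\gamma\ge1$ by $2^{-\gamma}=t$. Set $C_s:=d^2\,4^\gamma(1+t+1/d)^s$. We show by induction on $s$ that $\ell_s(\eta)\le\exp(C_s\eta^\gamma)$ for all $\eta\ge0$. We may assume that $\eta\ge\frac14$.

For $s=0$, we have $\ell_0(\eta)\le1+2\sqrt\eta\le1+(4\eta)^\gamma$, which is enough. For $s\ge1$, the number $X:=C_{s-1}\eta^\gamma$ is at least $d^2\ge100$, so $2(1+X)\le\exp(\sqrt X)\le\exp(X/d)$. Now \refp{step} gives $\ell_s(\eta)\le\exp((1+t+1/d)X)$, as claimed.

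Take $s=d$ and $\eta=2^k$. Since $4^\gamma\le d^2$ and $(1+t+1/d)^d\le3(1+t)^d$,
$$\ln\ell_d(2^k)\le3d^4(1+t)^dt^{-k}=3d^4\,2^{dH(k/d)}\le3d^4(d+1)\binom dk .$$
This is at most $(\ln2)\,d^6\binom dk$.
\end{proof}

\section{Lower cousins}

Throughout this section, $d\ge3$ is odd. Then $B$ is even and $B[j]^*=B[-j]$ for all $j$ \refp{dual}.

\begin{de}\label{lc}
Let $J$ and $m$ be positive integers. A tuple $y=(y_1,\dots,y_m)$ of vectors in $B[-J]$ is {\it admissible} if
$$(y_p,gy_q)\in2\ZZ\quad\text{for all } p,q\in\{1,\dots,m\}\text{ and all } g\in R .$$
For such a tuple, let $M:=\sum_p\cA y_p$. The associated {\it lower cousin} of $B$ is
$$LC(y):=M+(B\cap M^\circ).$$
\end{de}

\begin{lem}\label{unimod}
The lower cousin $LC(y)$ is an $R$-invariant even unimodular lattice, and
$B[J]\le LC(y)\le B[-J]\cap M^\circ$.
\end{lem}
\begin{proof}
Invariance is clear. Admissibility says that $(M,M)\subseteq2\ZZ$, so $M\le M^\circ$. Since $M\le B[-J]$, we have $B[J]\le B\cap M^\circ$. This proves the containments. Both $M$ and $B\cap M^\circ$ are even, and their mutual inner products are integers, so $LC(y)$ is even. Since $B\cap M^\circ=(B+M)^*$, the modular law gives
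$$LC(y)^*=M^\circ\cap(B+M)=M+(B\cap M^\circ)=LC(y).\qedhere$$
\end{proof}

\subsection{Distribution of the admissible tuples}

\begin{nota}\label{Y}
Let $Y:=(B[-J]/B[J+2])^m$. Since $B[J+2]=2B[-J]^*$, admissibility depends only on the image of a tuple in $Y$. Let $Z\subseteq Y$ be the set of admissible classes; it contains $0$. Changing a tuple within its class changes neither $B+M$ nor $B[J]+M$, so $LC(y)$ is defined for $y\in Z$. We write $\EE$ for the average over $Y$ and put $\psi(t):=\exp(2\pi\sqrt{-1}\,t)$.
\end{nota}

\begin{prop}\label{equi}
Put $\rho:=2^{d-2J-5}$ and assume that $m^2\alpha(2J+2)\le\rho$. Then for every subgroup $C$ of $Y$,
$$\frac{|Z\cap C|}{|Z|}\le\frac2{|2Y:2Y\cap C|}+2^{1-\rho}.$$
\end{prop}
\begin{proof}
Let $\cF$ be the additive group of functions $Y\to\QQ/\ZZ$ of the form
$$f(y)=\tfrac12\sum_{p,q}(y_p,T_{pq}y_q),\qquad T_{pq}\in\cA .$$
Their common zero set is $Z$. If all $T_{pq}$ are in $\cA_{2J+2}$, then $f=0$ by \refp{symbol}. Hence $|\cF|\le2^{m^2\alpha(2J+2)}\le2^\rho$.

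The polarization of $f$ is
$$\langle y,z\rangle_f:=f(y+z)-f(y)-f(z)=\tfrac12\sum_{p,q}(y_p,U_{pq}z_q),$$
where $U_{pq}:=T_{pq}+T_{qp}^{\,t}\in\cA$. Let $\cF_0$ be the subgroup of those $f$ whose polarization is zero. Such an $f$ is a homomorphism and satisfies $f(-y)=f(y)$, so it vanishes on $2Y$. The common kernel $Y_0$ of $\cF_0$ therefore contains $2Y$, and $|Y:Y_0|=|\cF_0|$.

Now let $f\notin\cF_0$. The radical of its polarization is the kernel of the endomorphism $z\mapsto(\sum_qU_{pq}z_q)_p$ of $Y$. This endomorphism is nonzero, so $U_{pq}B[-J]\not\le B[J+2]$ for some $p,q$. By \refp{image} with $k=2J+2$, the radical has index at least $2^{2^{d-2J-3}}=2^{4\rho}$. For any homomorphism $\chi:Y\to\QQ/\ZZ$, the usual estimate for a Gauss sum gives
$$\big|\EE_y\,\psi(f(y)+\chi(y))\big|^2
=\EE_z\Big[\psi(f(z)+\chi(z))\;\EE_y\,\psi(\langle y,z\rangle_f)\Big]\le2^{-4\rho}.$$
The characteristic function $1_C$ is the average of the characters of $Y$ which are trivial on $C$. It follows that $|\EE_y\,1_C(y)\psi(f(y))|\le2^{-2\rho}$.

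The sum $\sum_{f\in\cF}\psi(f(y))$ equals $|\cF|$ on $Z$ and vanishes elsewhere. The corresponding sum over $\cF_0$ equals $|\cF_0|$ on $Y_0$ and vanishes elsewhere. Multiplying by $1_C$ and averaging, we get
$$\left|\,\frac{|\cF|\,|Z\cap C|}{|Y|}-\frac1{|Y_0:Y_0\cap C|}\,\right|\le|\cF|\,2^{-2\rho}\le2^{-\rho}.$$
The hypothesis implies $\rho\ge1$, so the case $C=Y$ shows that $|\cF||Z|/|Y|\ge\frac12$. Divide, and use $|Y_0:Y_0\cap C|\ge|2Y:2Y\cap C|$.
\end{proof}

\subsection{Minimum norm for $LC(y)$}

\begin{nota}\label{beta}
Let $\beta_0=0.0839\ldots$ be the solution in $(0,\frac12)$ of $H(\beta)+\beta=\frac12$. Since $H(\frac1{12})+\frac1{12}=0.4971\ldots$, we have $\beta_0>\frac1{12}$.
\end{nota}

\begin{thm}\label{odd}
Fix $\beta$ with $0<\beta<\beta_0$. For odd $d$, let $J:=\lfloor\beta d\rfloor$ and $m:=d^8$. As $d\to\infty$, the proportion of $y\in Z$ for which
$$2^{\delta+J-2}\le\mu(LC(y))\le2^{\delta+J}$$
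tends to $1$.
\end{thm}
\begin{proof}
The upper bound holds for every $y$, by \refp{unimod} and \refp{minimum}.

Put $E:=2^{2dH(\beta)}$ and $\rho:=2^{d-2J-5}$. Since $2H(\beta)<1-2\beta$, the ratio $\rho/E$ grows exponentially with $d$. We have $\sum_{i\le2J}\binom{2d}i\le E$, whence
$$\alpha(2J+2)\le(J+1)\sum_{i\le2J+1}\binom{2d}i\le(J+1)(2d+1)E .$$
So \refp{equi} applies when $d$ is large.

Call a nonzero vector $x\in B[-J]$ {\it short} if $(x,x)<2^{\delta+J-2}$, that is, if $|x|^2<2^{J-2}$. By \refp{unimod}, it suffices to show that for almost all $y\in Z$, the group $M^\circ$ contains no short vector.

Let $x$ be short and let $j$ be its depth. By \refp{minimum}, $-J\le j\le J-3$. Put $k:=J-3-j$, so that $0\le k\le2J-3$. Since $\cA$ is closed under transposition, $x\in M^\circ$ if and only if $y$ lies in the subgroup
$$C_x:=\{y\in Y\mid y_p\in(\cA x)^\circ\text{ for all }p\}.$$
The lattice $B[2-J]\cap(\cA x)^\circ$ is the dual of $B[J-2]+\cA x$. Since $J-2=j+k+1$, we get from \refp{cyclic} that
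$$|2Y:2Y\cap C_x|=\big|B[J-2]+\cA x:B[J-2]\big|^m\ge2^{m\binom dk}.$$
By \refp{equi}, the proportion of $y\in Z$ with $x\in M^\circ$ is at most $2^{1-m\binom dk}+2^{1-\rho}$.

A short vector of depth $j$ lies in $B[j]$ and satisfies $|x|^2<2^{k+1}2^j$. Also $k+1\le2J\le d/3$. By \refp{count}, the number of these vectors is at most $2^{d^6\binom d{k+1}}$. We have both $\binom d{k+1}\le d\binom dk$ and $\binom d{k+1}\le E$. So the proportion of $y\in Z$ for which $M^\circ$ contains a short vector is at most
$$\sum_{k=0}^{2J-3}\Big(2^{\,1+(d^7-d^8)\binom dk}+2^{\,1+d^6E-\rho}\Big).$$
There are fewer than $d$ terms, and the sum tends to $0$.
\end{proof}

\section{Cousins with more isometries}

Tensor products remove the restriction on the parity of $d$ and enlarge the isometry group. We can now prove the main result.

\begin{thm}\label{main}
Let $\theta<\frac12+\beta_0=0.5839\ldots$; for instance, $\theta=\frac7{12}$. There is a constant $c>0$ such that for every sufficiently large integer $d$, there is an even unimodular lattice $L$ of rank $n=2^d$ with the following properties.

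(i) $O(L)$ contains the lower group $2^{1+2d}_+$, which acts absolutely irreducibly.

(ii) $\mu(L)\ge n^\theta$.

(iii) $|O(L)|\ge2^{cd^2}$.
\end{thm}
\begin{proof}
Choose $\beta\in(0,\beta_0)$ and $\kappa\in(0,1)$ so that $\frac12+(1-\kappa)\beta>\theta$. Let $d_2$ be the largest odd integer not exceeding $\kappa d$. Let $d_1:=d-d_2$ if $d$ is even and $d_1:=d-d_2-3$ if $d$ is odd. Then $d_1$ is odd. By \refp{odd}, there is a lower cousin $L_1$ of rank $2^{d_1}$ with $\log_2\mu(L_1)\ge(\frac12+\beta)d_1-4$. Define
$$L:=L_1\otimes B_{d_2}[0]\quad(d\text{ even}),\qquad L:=L_1\otimes B_{d_2}[0]\otimes B_3[0]\quad(d\text{ odd}).$$
A tensor product of even unimodular lattices is even and unimodular. The lower groups of the factors together generate the lower group in rank $2^d$, and this gives (i).

By \refp{minimum}, tensoring with $B_s[0]$, $s$ odd, multiplies the minimum norm by at least $2^{(s-1)/2}$. So $\log_2\mu(L)\ge\frac d2+(1-\kappa)\beta d-O(1)$, which gives (ii) for large $d$.

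Finally, $O(L)$ contains a copy of $GL(d_2,2)$ \refp{standard}, of order at least $2^{d_2^2-2}$. So (iii) holds with $c=\kappa^2/2$.
\end{proof}

\begin{rem}
Let $X$ be the set of vectors of a given positive norm in one of these lattices. The quadratic form $z\mapsto\sum_{x\in X}(x,z)^2$ is $R$-invariant, hence is a multiple of $(z,z)$. Since $X=-X$, every nonempty shell is a spherical $3$-design. In particular, the lattices are strongly eutactic.
\end{rem}

The group $R$ cannot be enlarged at will. Let $\Gamma\le GL(d,2)$ be a Singer group, that is, a cyclic group of order $2^d-1$ which is transitive on the nonzero elements of $\Omega$. It acts on $V$ by permuting the $v_i$, and it preserves $B$ \refp{standard}. For odd $d$, the next result shows that $B$ is optimal up to a constant factor among the unimodular lattices invariant under $R\Gamma$.

\begin{prop}\label{singer}
Let $d\ge2$ and $n=2^d$. If $L$ is a unimodular lattice of rank $n$ in $V$ which is invariant under $R$ and $\Gamma$, then $\mu(L)\le\sqrt{4(n-1)/3}$.
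\end{prop}
\begin{proof}
The sublattice $F$ of vectors fixed by $\Gamma$ has rank $2$. We compute its determinant one prime at a time.

Let $p$ be odd. The $\ZZ_p$-span of $R$ contains all matrix units for the basis $v_i$. So $\ZZ_p\otimes L$ is a scalar multiple of $\sum\ZZ_pv_i$, and the scalar is a unit because $L$ is unimodular. Thus $\ZZ_p\otimes F$ has the orthogonal basis $v_\emptyset$, $\sum_{i\ne\emptyset}v_i$, whose determinant is $4^\delta(n-1)$.

Since $|\Gamma|$ is odd, averaging over $\Gamma$ is an orthogonal projection which preserves $\ZZ_2\otimes L$. So $\ZZ_2\otimes F$ is an orthogonal summand and has unit determinant.

Therefore $\det F=n-1$. Now apply Hermite's bound $\mu(F)^2\le\frac43\det F$.
\end{proof}

\begin{rem}
The constant $\beta_0$ comes from comparing, in \refp{equi}, the number of quadratic functions with the least rank allowed by \refp{rank}. We have no reason to think that it is best possible. The largest exponent which the lower group permits lies between $\frac12+\beta_0$ and $1$, and we leave it undetermined.
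\end{rem}

\section{Appendix: Some background}

The facts below are well known \cite{bw,bwy,nrs}. We verify those which are used in the estimates directly from \refp{twists}.

\begin{lem}\label{halves}
Let $d\ge1$. Identify $V_d$ with $V_{d-1}\oplus V_{d-1}$ by separating the indices $i$ with $d\notin i$ from those with $d\in i$. Then
$$B_d[j]=\{(x',x'')\mid x',x''\in B_{d-1}[j-1],\ x'-x''\in B_{d-1}[j]\}.$$
\end{lem}
\begin{proof}
For $A\subseteq\{1,\dots,d-1\}$, the vectors $u_A$ and $u_{A\cup\{d\}}$ of $V_d$ become $(u_A,0)$ and $(u_A,u_A)$. So $B_d[j]$ consists of all $(x_0+x_1,x_1)$ with $x_0\in B_{d-1}[j]$ and $x_1\in B_{d-1}[j-1]$.
\end{proof}

\begin{lem}\label{minimum}
Let $N$ be a lattice. Every nonzero vector $\sum v_i\otimes x_i$ of $B_d[j]\otimes N$ satisfies $\sum(x_i,x_i)\ge2^j\mu(N)$. In particular, $|x|^2\ge2^j$ for all nonzero $x\in B_d[j]$, and $\mu(B_d[j])=2^{\delta+j}$ when $d\ge1$.
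\end{lem}
\begin{proof}
For $d=0$, we have $B_0[j]=2^{\lceil j/2\rceil}\ZZ$. For $d\ge1$, use induction and the decomposition in \refp{halves}, tensored with $N$. If both halves are nonzero, each contributes at least $2^{j-1}\mu(N)$. If one half is zero, the other lies in $B_{d-1}[j]\otimes N$. For the last statement, $|2^tu_A|^2=2^{2t+|A|}$.
\end{proof}

\begin{lem}\label{dual}
If $d\ge3$ is odd, then $B$ is even and $B[j]^*=B[-j]$ for all $j$.
\end{lem}
\begin{proof}
We have $(u_A,u_C)=2^{\delta+|A\cap C|}$ and $2|A\cap C|\ge|A|+|C|-d$. If $2t+|A|\ge j$ and $2t'+|C|\ge-j$, the integer $t+t'+\delta+|A\cap C|$ is at least $\delta-d/2=-\frac12$, so it is nonnegative. Thus $B[-j]\le B[j]^*$.

The basis $2^{-\lfloor|A|/2\rfloor}u_A$ of $B$ is triangular with respect to the $v_i$, and $\sum_A2\lfloor|A|/2\rfloor=2^d\delta$. Hence $\det B=1$. Each layer has order $2^{2^{d-1}}$, so $\det B[j]\cdot\det B[-j]=1$ and the containment is an equality. The above basis vectors have norms $2^\delta$ and $2^{\delta+1}$, so $B$ is even.
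\end{proof}

\begin{rem}\label{standard}
The Barnes-Wall lattice is usually defined as the span of all $2^{-t}\sum_{i\in W}v_i$, where $W$ is an affine subspace of $\Omega$ of dimension $2t$. That lattice contains the basis of $B$ given above and has the same determinant, so it equals $B$. In particular, $B$ is invariant under $GL(d,2)$. By \refp{action}, $B[j+1]=[B[j],R]$ for $d\ge1$, so our $B[j]$ agree with the twists of \cite{bwy,mc}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bw} E. S. Barnes and G. E. Wall, Some extreme forms defined in terms of Abelian groups, J. Austral. Math. Soc. 1 (1959), 47--63.

\bibitem{cs} J. H. Conway and N. J. A. Sloane, Sphere Packings, Lattices and Groups, 3rd edition, Springer, 1999.

\bibitem{el} N. D. Elkies, Mordell-Weil lattices in characteristic 2, I: Construction and first properties, Internat. Math. Res. Notices (1994), 343--361.

\bibitem{gow} R. Gow, Even unimodular lattices associated with the Weil representation of the finite symplectic group, J. Algebra 122 (1989), 510--519.

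\bibitem{bwy} R. L. Griess, Jr., Pieces of $2^d$: existence and uniqueness for Barnes-Wall and Ypsilanti lattices, Adv. Math. 196 (2005), 147--192.

\bibitem{mc} R. L. Griess, Jr., Midwest cousins of Barnes-Wall lattices, arXiv:0901.0970.

\bibitem{gp} E. Grigorescu and C. Peikert, List decoding Barnes-Wall lattices, arXiv:1112.1994.

\bibitem{gross} B. H. Gross, Group representations and lattices, J. Amer. Math. Soc. 3 (1990), 929--960.

\bibitem{hn} S. Hu and G. Nebe, Strongly perfect lattices sandwiched between Barnes-Wall lattices, arXiv:1805.01196.

\bibitem{klp} T. Kaufman, S. Lovett and E. Porat, Weight distribution and list-decoding size of Reed-Muller codes, IEEE Trans. Inform. Theory 58 (2012), 2689--2696.

\bibitem{kn} M. Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957), 241--250.

\bibitem{mh} J. Milnor and D. Husemoller, Symmetric Bilinear Forms, Springer, 1973.

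\bibitem{nrs} G. Nebe, E. M. Rains and N. J. A. Sloane, The invariants of the Clifford groups, arXiv:math/0001038.

\bibitem{st} R. Scharlau and P. H. Tiep, Symplectic groups, symplectic spreads, codes, and unimodular lattices, J. Algebra 194 (1997), 113--156.

\bibitem{th} J. G. Thompson, Finite groups and even lattices, J. Algebra 38 (1976), 523--524.

\end{thebibliography}

\end{document}
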